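# Optimal recovery and adaptation in distributed regression with arbitrarily split data

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a regression function can be recovered when the data are split over machines in an arbitrary way and every machine may communicate only a limited number of bits. For every design, every split and every vector of budgets, the minimax risk over a Hölder ball and the Bayes risk under a Matérn prior are of the order of the value of an explicit problem of assigning machines to dyadic cubes. The constants do not depend on the design, the split or the budgets. The lower bound holds for fully interactive procedures and is attained in a single round. If the smoothness is unknown and the machines know only their own covariates, a greedy interactive procedure attains the same risk up to logarithmic factors, whereas one-round procedures can lose a polynomial factor. It follows that spatial splitting is optimal among all splits, and that it is essentially the only split that gives the full-data rate with minimal communication.

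## 1 Introduction

Nonparametric regression on a large data set, in particular with a Gaussian process (GP) prior, is often carried out by dividing the observations among several machines and merging summaries of the local fits. The quality of the result depends on how the observations are divided. For a random split, the standard methods of tuning a prior on the local data are suboptimal [18]. For a spatial split, Szabó, Hadji and van der Vaart [17] proved that local GP posteriors can be glued together without losing the adaptive minimax rate. These results concern particular methods and two extreme splits. They raise a more basic question: given a split, what is the best that any distributed method can do?

The question becomes precise once the number of communicated bits is limited, and it has been answered for machines with identically distributed data. Zhu and Lafferty [23] and Szabó and van Zanten [19] found the minimax rates up to logarithmic factors, and Cai and Wei [7] found the exact order in the white noise model. Zaman and Szabó [22] treated further models, and Yuan, Guo and Huang [21] covered all local sample sizes, again up to logarithms. One-bit sensing of a spatial field was studied in [20]. In practice, however, the machines are often hospitals, sensors or surveys, whose covariates cover different, partly overlapping regions with different intensities. We know of no matching upper and lower bounds in this generality.

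In this paper we solve the problem for all splits, in the regression and classification models of [17]. The answer has a simple form. Recovering a $\beta$-smooth function to accuracy $h^\beta$ on a cube of side $h$ takes $h^{-2\beta}$ observations. A machine that spends one bit on the cube contributes all its observations in the cube to this quota. The optimal risk is obtained by allocating the bits so as to minimize a weighted count of the cubes whose quota is not met. This holds for every smoothness and dimension, with no condition on the design and no logarithmic loss. We then show that the optimal allocation can be found adaptively, and that finding it may require interaction.

The main difficulty in the lower bound is that some machines may be very informative about a given region, while others are almost uninformative but numerous. Distributed data processing inequalities [6, 1] are suited to the second type, and entropy bounds to the first. In an interactive procedure the two types can help each other, so the bounds cannot simply be added. Lemma 6 handles both at once, for an arbitrary prior. Its proof uses reverse hypercontractivity, a tool we take from the converse theorems of Liu, van Handel and Verdú [13] and the relay channel bounds of Liu and Özgür [12].

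The upper bounds also borrow ideas. Periodic quantization appears in [5, 6, 7], our rounding step follows [16, 3], and the greedy analysis follows [9]. That an integrated error is governed by an average of local hole sizes was shown for noiseless data in [10]. Gains from interaction are known in other estimation problems [2, 11], and our example is modelled on the allocation problems of [8].

Section 2 states the general results, Section 3 applies them to specific splits, and Section 4 discusses their limitations. The proofs are in Appendices A and B, and the lemmas in Appendices C and D.

We write $C^\beta_L$ for the set of functions on $[0,1]^d$ whose partial derivatives of order at most $b$ are bounded by $L$ and whose derivatives of order $b$ are $(\beta-b)$-Hölder with constant $L$. Here $b$ is the largest integer strictly below $\beta$. The norm of $L_r([0,1]^d)$, for $1\le r<\infty$, is $\|\cdot\|_r$, and $\|\cdot\|_Q$ is the supremum norm on a set $Q$. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d,\beta,r,L$ and the noise level $\sigma$.

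## 2 Distributed inference with arbitrarily split data

Let $x_1,\dots,x_n\in[0,1)^d$ be fixed design points, not necessarily distinct. The responses are independent and follow either the regression model
$$Y_i=f(x_i)+\sigma Z_i,\qquad Z_i\sim\mathcal N(0,1),\tag{1}$$
or the classification model
$$\Pr(Y_i=1)=1-\Pr(Y_i=0)=\psi(f(x_i)),\qquad \psi(t)=1/(1+e^{-t}).\tag{2}$$
A *split* is a partition $S_1,\dots,S_m$ of $\{1,\dots,n\}$. Machine $k$ holds the observations with indices in $S_k$ and has a budget $B_k\in\{0,1,2,\dots\}$. We write $B=(B_1,\dots,B_m)$.

In a *protocol* the machines write bits on a public board and may use a shared random variable $W$. At each step, the board and $W$ determine whether to stop and, if not, which machine writes next. That machine writes a possibly randomized function of its data, the board and $W$. The estimator $\hat f$ is a function of $W$ and the final transcript $M$. We require that the expected number of bits written by machine $k$ is at most $B_k$. In a *one-round protocol* the machines do not read the board, and machine $k$ never writes more than $B_k$ bits.

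### 2.1 Minimax and Bayes risk

In this subsection the protocol may depend on the design, the split and $\beta$. Let
$$\mathcal R(B)=\inf\ \sup_{f\in C^\beta_L}\mathbb E_f\|\hat f-f\|_r^r,$$
where the infimum is over all estimators and all protocols that respect the budgets under every $f\in C_L^\beta$. Let $\mathcal R_1(B)$ be the same quantity for one-round protocols.

In model (1) we also consider the Matérn prior $\Pi$, the centered stationary GP with spectral density $(1+\|\omega\|^2)^{-\beta-d/2}$. The Bayes risks $\mathcal R^\Pi(B)$ and $\mathcal R_1^\Pi(B)$ are defined in the same way, with both the loss and the expected number of bits averaged over $f\sim\Pi$.

Let $\mathcal D$ be the collection of all half-open dyadic subcubes of $[0,1)^d$. For $Q\in\mathcal D$, let $h_Q$ be its side length, and set
$$w_Q=h_Q^{r\beta+d},\qquad n_k(Q)=\#\{i\in S_k:x_i\in Q\}.$$
A *plan* gives each machine $k$ a list $\mathcal A_k\subset\mathcal D$ of at most $B_k$ cubes. The plan *serves* $Q$ if
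$$\sum_{k:\,Q\in\mathcal A_k}n_k(Q)\ \ge\ h_Q^{-2\beta}.$$
Define
$$V(B)=V_\beta(B)=\min_{\text{plans}}\ \sum_{Q\text{ not served}}w_Q .\tag{3}$$
The sum runs over cubes of all sizes. It converges because the cubes of side $h$ have total weight $h^{r\beta}$.

**Theorem 1.** *Let $d\ge1$, $\beta>0$ and $1\le r<\infty$. For all $n$ and $m$, every design, every split and all budgets, in each of the models (1) and (2),*
$$\mathcal R(B)\asymp\mathcal R_1(B)\asymp V(B).$$
*In model (1), also $\mathcal R^\Pi(B)\asymp\mathcal R_1^\Pi(B)\asymp V(B)$.*

The proof is given in Section A.1. It also shows that $V(B)$ can be computed, up to a constant factor, by a linear program, and that
$$V(B)\le CK^{C}\,V(KB)\qquad\text{for every integer }K\ge1.\tag{4}$$

**Remark.** Any distributed approximation to a GP posterior that exchanges finitely many bits is a protocol. Theorem 1 therefore bounds the accuracy of all such approximations, whatever their aggregation rule or number of rounds. Conversely, for $r=2$ the bound is attained by the mean of the Matérn posterior given the messages of our one-round protocol, since this mean minimizes the Bayes risk.

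### 2.2 Adaptation

The optimal plan depends on $\beta$ and on the covariates held by all machines. We now assume that neither is known. A machine knows only its own pairs $(x_i,Y_i)$, the numbers $n,m,B,r,L,\sigma$, and a range $0<\beta_0\le\beta_1$ for the smoothness. The estimator sees only the board.

**Theorem 2.** *In each of the models (1) and (2), and for $n\ge2$, there is a protocol, not depending on the design, the split or $\beta$, in which machine $k$ writes at most $CB_k\log^3n$ bits and*
$$\sup_{f\in C^\beta_L}\mathbb E_f\|\hat f-f\|_r^r\le C(\log n)^{r/2}\,V_\beta(B)$$
*for every design, every split and every $\beta\in[\beta_0,\beta_1]$. The constant $C$ depends only on $d,r,L,\sigma,\beta_0,\beta_1$.*

By Theorem 1 and (4), this risk is within a power of $\log n$ of the best risk attainable with the same number of bits when the design, the split and $\beta$ are known. By conditioning, the theorem also applies to random covariates with arbitrary, unknown, machine-specific distributions.

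In this protocol the machines take turns, and each reports the local averages that are most needed given what is already on the board. By Theorem 1, interaction cannot improve the order of the risk when the split is known. When it is unknown, interaction cannot be dispensed with.

**Theorem 3.** *For all $m\ge1$ and $\bar B\ge1$ there is a random design and split, with $n\lesssim m(m\bar B)^{1/2}$, such that*
$$\mathbb E\,V(1,\dots,1)\lesssim m^{-r\beta/(2\beta+d)},$$
*and such that the following holds in both models. If every machine sends at most $\bar B$ bits, computed from $W$ and its own pairs $(x_i,Y_i)$ only, then*
$$\sup_{f\in C^\beta_L}\mathbb E_f\|\hat f-f\|_r^r\gtrsim(m\bar B)^{-r\beta/(2\beta+2d)},$$
*even if $\hat f$ may use the whole design and split. The expectations include the random design.*

Take $\bar B$ to be a large multiple of $\log^3m$. Up to logarithms, the protocol of Theorem 2 then has rate $m^{-\beta/(2\beta+d)}$, while no one-round protocol improves on $m^{-\beta/(2\beta+2d)}$. Theorems 2 and 3 are proved in Sections A.2 and A.3.

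## 3 Examples

### 3.1 Balanced splits

Let the design be a regular grid, with one point in each dyadic cube of side $n^{-1/d}$. Call a split *balanced* if each machine has $n/m$ points and, for every dyadic $h$, all nonzero counts $n_k(Q)$ with $h_Q=h$ equal a common value $\nu(h)$.

**Corollary 4.** *Consider a balanced split with all budgets equal to $\bar B\ge1$. Let $h_*$ be the smallest dyadic $h$ such that*
$$G(h):=\min\bigl\{nh^{2\beta+d},\ m\bar Bh^d,\ m\bar B\,\nu(h)h^{2\beta+d}\bigr\}\ge1.$$
*Then all risks in Theorem 1 are of order $h_*^{r\beta}$.*

Put $\varepsilon_0=n^{-\beta/(2\beta+d)}\vee(m\bar B)^{-\beta/d}$. Solving for $h_*$ gives the following rates.

| Split | $\nu(h)$ for $h\ge n^{-1/d}$ | Order of $\mathcal R^{1/r}$ |
|---|---|---|
| $m$ congruent dyadic cubes | $n(h^d\wedge m^{-1})$ | $\varepsilon_0$ |
| $m$ dyadic slabs along one covariate | $nh^{d-1}(h\wedge m^{-1})$ | $\varepsilon_0\vee(n\bar B)^{-\beta/(2\beta+2d-1)}$ |
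| $m$ interleaved dyadic grids | $1\vee(nh^d/m)$ | $\varepsilon_0\vee\bigl[(n\bar B)^{-\beta/(2\beta+2d)}\wedge(m\bar B)^{-\beta/(2\beta+d)}\bigr]$ |

The last row is the fixed-design counterpart of a random split. For $d=1$ and large local samples it has the three regimes found in [23, 7].

The middle row is the kind of split used for the real data in [17]. It needs at least of the order $n^{(d-1)/(2\beta+d)}$ bits per machine to attain the full-data rate, however many slabs are used. With congruent cubes, one bit per machine suffices once $m\gtrsim n^{d/(2\beta+d)}$.

### 3.2 Optimality of spatial splitting

**Corollary 5.** *(i) For every design and every split,*
$$\mathcal R(B)^{1/r}\gtrsim n^{-\beta/(2\beta+d)}\vee\Bigl(1+\sum_kB_k\Bigr)^{-\beta/d}.$$
*Hence the split of a grid into congruent cubes is rate optimal among all designs and splits, for every $\beta$ and every common budget $\bar B\ge 1$.*

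*(ii) Let $h_n=n^{-1/(2\beta+d)}$, $A\ge1$ and $\eta\in(0,1)$. Suppose that $\sum_kB_k\le Ah_n^{-d}$ and $\mathcal R(B)\le Ah_n^{r\beta}$. Then, for large $n$, there is a dyadic $h\asymp h_n$ such that, in all but a fraction $\eta$ of the cubes of side $h$, a single machine holds at least $c\,nh^d$ design points. Here the constants depend also on $A$ and $\eta$.*

By (i), the order $h_n^{-d}$ is the least amount of communication compatible with the full-data rate. By (ii), this amount suffices only if the split is spatial at the scale of the optimal bandwidth.

## 4 Discussion

Theorem 1 reduces the statistical analysis of a split to a deterministic allocation problem. The same problem governs the worst case over a Hölder ball and the average case under a GP prior. Among the splits, the spatial one studied in [17] is optimal, and formula (3) gives the loss incurred by any other.

We have not determined exact constants, the optimal logarithmic factors in Theorem 2, or the worst possible loss of one-round protocols with private covariates. The supremum norm is not covered, nor are Besov balls in which the roughness may concentrate on a small set. Our procedures are designed for communication efficiency, and we do not claim that they reproduce the full-data posterior or its credible sets.

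## A Proofs of the general results

### A.1 Proof of Theorem 1

Only cubes in the finite set $\mathcal D_0=\{Q:nh_Q^{2\beta}\ge1\}$ can be served. Put $a_k(Q)=1\wedge n_k(Q)h_Q^{2\beta}$, and consider the linear programming relaxation
$$V^*(B)=\min_z\sum_{Q\in\mathcal D}w_Q\Bigl(1-\sum_kz_k(Q)a_k(Q)\Bigr)_+ .\tag{5}$$
The minimum is over $z_k(Q)\in[0,1]$ that vanish for $Q\notin\mathcal D_0$ and satisfy $\sum_Qz_k(Q)\le B_k$. Indicators of lists are feasible, so $V^*\le V$. By Lemma 7,
$$V^*(KB)\le V(B)\le CK^CV^*(KB)\qquad\text{for every integer }K\ge1,\tag{6}$$
which also gives (4). It therefore suffices to show that, for a suitable constant $K$,
$$V^*(KB)\le K\mathcal R(B),\qquad V^*(KB)\le K\mathcal R^\Pi(B),\tag{7}$$
$$\mathcal R_1(B)\lesssim V^*(KB),\qquad\mathcal R_1^\Pi(B)\lesssim V^*(KB).\tag{8}$$

#### Proof of (7)

*Prices.* For $\lambda\in[0,\infty)^m$ and $Q\in\mathcal D_0$, let
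$$c_Q(\lambda)=\min_{z\in[0,1]^m}\Bigl[w_Q\Bigl(1-\sum_kz_ka_k(Q)\Bigr)_++\sum_k\lambda_kz_k\Bigr]\le w_Q,$$
and let $c_Q(\lambda)=w_Q$ for $Q\notin\mathcal D_0$. Linear programming duality gives
$$V^*(KB)=\max_{\lambda\ge0}\Bigl[\sum_Qc_Q(\lambda)-K\sum_k\lambda_kB_k\Bigr].\tag{9}$$

Fix $\lambda$. Say that machine $k$ is *cheap on $Q$* if $\lambda_k\le w_Qa_k(Q)$. Call $Q$ *hard* if the sum of $a_k(Q)$ over the machines that are cheap on $Q$ is less than 1. Every cube outside $\mathcal D_0$ is hard, so the maximal hard cubes form a finite partition $\mathcal U$ of $[0,1)^d$. We claim that
$$\sum_Qc_Q(\lambda)\lesssim\sum_{P\in\mathcal U}w_P.\tag{10}$$

The cubes contained in a given $P\in\mathcal U$ contribute at most $w_P/(1-2^{-r\beta})$. Any other cube $Q$ is a union of members $P$ of $\mathcal U$, and contains the parent $P^+$ of each of them.

Since $P^+$ is not hard, there is a vector $z\in[0,1]^m$, supported on the machines that are cheap on $P^+$, with $\sum_kz_ka_k(P^+)=1$. It satisfies $\sum_k\lambda_kz_k\le w_{P^+}$. As $a_k(Q)\ge a_k(P^+)$, we obtain $c_Q(\lambda)\le w_{P^+}=2^{r\beta+d}w_P$. Averaging over $P$ gives
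$$c_Q(\lambda)\le2^{r\beta+d}\sum_{P\in\mathcal U,\,P\subset Q}(h_P/h_Q)^d\,w_P.$$
Summing over $Q$ yields a geometric series for each $P$, which proves (10).

In view of (9) and (10), it remains to show that every protocol, with maximal or Bayes risk $\mathcal E$, satisfies
$$\sum_{P\in\mathcal U}w_P\lesssim\mathcal E+\sum_k\lambda_kB_k.\tag{11}$$

*The prior.* Fix a nonzero smooth function $\varphi$ with compact support in $(0,1)^d$. Let $\varphi_P(x)=c\,h_P^\beta\varphi((x-x_P)/h_P)$, where $x_P$ is the lower corner of $P$ and $c$ is a small constant. Consider
$$f=f'+\sum_{P\in\mathcal U}\theta_P\varphi_P.$$

For the minimax risk, let $f'=0$ and let the $\theta_P$ be independent random signs. Then $f\in C_L^\beta$ for small $c$, because the bumps vanish near the boundaries of their disjoint cubes. For the Bayes risk, Lemma 9 gives such a representation of $f\sim\Pi$, with independent standard normal $\theta_P$ and an independent process $f'$. We include $f'$ in the shared variable $W$.

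In both models, $Y_i$ is a function of $W$ and
$$X_i=\theta_Pu_i+Z_i,\qquad x_i\in P,\qquad|u_i|\le h_P^\beta/2,\tag{12}$$
where the $Z_i$ are independent standard normal. In model (1), take $u_i=\varphi_P(x_i)/\sigma$. In model (2), take $u_i=\Phi^{-1}(\psi(\varphi_P(x_i)))$ and $Y_i=1\{X_i>0\}$, where $\Phi$ is the normal distribution function. Here we use that $\Phi^{-1}\circ\psi$ is odd and locally Lipschitz. We may thus assume that the machines observe the $X_i$.

Let $\hat\theta_P=\int(\hat f-f')\varphi_P/\int\varphi_P^2$. By Hölder's inequality,
$$\sum_Pw_P\,\mathbb E|\hat\theta_P-\theta_P|^r\lesssim\mathcal E.\tag{13}$$

*A Fano inequality.* Let $\mathcal P\subset\mathcal U$, and let $\mathcal G$ be side information that includes $W$. Suppose that, given $\mathcal G$, the $\theta_P$ with $P\in\mathcal P$ are independent, each distributed as after one Gaussian observation with signal-to-noise ratio at most $5/4$. Then each $\operatorname{sign}\theta_P$ has conditional entropy at least a universal $c_0>0$.

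Let $p_P=\Pr(\operatorname{sign}\hat\theta_P\ne\operatorname{sign}\theta_P)$. The binary entropy of $p_P$ is at most $c_0/4+C'p_P$. Moreover, $p_P\le\eta+\eta^{-r}\mathbb E|\hat\theta_P-\theta_P|^r$ for every $\eta\in(0,1]$. Taking $C'\eta\le c_0/4$ and applying Fano's inequality to each sign, we get
$$\frac{c_0}2|\mathcal P|\le I(\theta_{\mathcal P};M\mid\mathcal G)+C\sum_{P\in\mathcal P}\mathbb E|\hat\theta_P-\theta_P|^r.\tag{14}$$

*The information at one scale.* Let $E$ consist of all observations $X_i$ with $i\in S_k$ and $x_i\in P$, for pairs $(k,P)$ such that $P\in\mathcal U$ and $k$ is cheap on $P$. We call these observations *exposed*. Since $P$ is hard, each of its cheap machines has $a_k(P)=n_k(P)h_P^{2\beta}$. Hence the exposed observations in $P$ satisfy $\sum u_i^2\le1/4$.

Let $\mathcal U_j$ be the set of members of $\mathcal U$ of side $2^{-j}$, and $w_j$ their common weight. Let $\theta^{(j)}=(\theta_P:P\in\mathcal U_j)$, and let $\theta^{(-j)}$ be the remaining coordinates. Put
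$$\mathcal G_j=(W,\ E,\ \theta^{(-j)},\ \theta^{(j)}+\xi),$$
where $\xi$ is an independent standard normal vector. Then (14) applies with $\mathcal P=\mathcal U_j$ and $\mathcal G=\mathcal G_j$.

The unexposed observations of machine $k$ in the cubes of $\mathcal U_j$ form a vector $A_{kj}\theta^{(j)}+Z_{kj}$. The columns of $A_{kj}$ have disjoint supports. Suppose that $\lambda_k\le w_j$. If $k$ is not cheap on $P\in\mathcal U_j$, then $a_k(P)<\lambda_k/w_j\le1$, and so $n_k(P)h_P^{2\beta}<\lambda_k/w_j$. Consequently,
$$\|A_{kj}\|^2\le\lambda_k/(4w_j)\le1/4.$$

Now apply Lemma 6(ii) conditionally on $(W,E,\theta^{(-j)})$. Under this conditioning, the unexposed observations at other scales are private randomness of the machines. We obtain
$$I(\theta^{(j)};M\mid\mathcal G_j)\le\log2\sum_{k:\lambda_k>w_j}B_k+\sum_{k:\lambda_k\le w_j}\frac{\lambda_k}{3w_j}\,I(Z_{kj};M\mid\theta,E,W).$$
The vectors $Z_{kj}$ are independent given $(\theta,E,W)$. Hence Lemma 6(i) gives
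$$\sum_jI(Z_{kj};M\mid\theta,E,W)\le I\bigl((Z_{kj})_j;M\mid\theta,E,W\bigr)\le B_k\log2.$$
Since also $\sum_{j:w_j<\lambda_k}w_j\le2\lambda_k$, we conclude that
$$\sum_jw_j\,I(\theta^{(j)};M\mid\mathcal G_j)\lesssim\sum_k\lambda_kB_k.$$
Multiplying (14) by $w_j$, summing over $j$ and using (13) proves (11), and hence (7).

#### Proof of (8)

Let $\mu=f$ in model (1) and $\mu=\psi\circ f$ in model (2). It suffices to estimate $\mu$. Indeed, in model (2) we can project the estimate on $[\psi(-L),\psi(L)]$ and apply $\psi^{-1}$, which is Lipschitz there.

Below, polynomials have degree at most $\lfloor\beta\rfloor$. Put $\Lambda_Q=h_Q^{-\beta}\min_p\|\mu-p\|_Q$, where the minimum is over polynomials. We use only that
$$\Pr(\|\mu\|_\infty>t)+\Pr(\Lambda_Q>t)\le Ce^{-t^2/C}\qquad(t>0,\ Q\in\mathcal D).\tag{15}$$
For $f\in C_L^\beta$ both variables are bounded, by Taylor's theorem. For $f\sim\Pi$, inequality (15) is part of Lemma 9.

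Take the integer $J$, the heights $H(Q)$ and the families of packets from Lemma 7. The *pieces* of a cube are defined in Lemma 8.

*The messages.* Fix a cube $Q$ with $H=H(Q)>J$, and write $h=h_Q$. Put
$$K_1=28\cdot2^\beta,\qquad\kappa=(2K_1+2)H,\qquad\delta=c_1/\kappa^2,$$
where $c_1$ is a small constant. For each packet $e$ in a family $\mathcal F(Q,Q')$, its owner sends the single bit
$$b_e=\operatorname{sign}\cos\Bigl(t_e\sum_{i\in e}Y_i+U_e\Bigr),\qquad t_e=\delta/\sqrt{|e|}.$$
The $U_e$ are shared, independent and uniform on $[0,2\pi)$. By Lemma 7, this is a one-round protocol that respects the budgets. Averaging over $U_e$ gives
$$\mathbb E\Bigl[\frac\pi2b_ee^{-\mathrm iU_e}\Bigm|Y\Bigr]=\exp\Bigl(\mathrm it_e\sum_{i\in e}Y_i\Bigr).\tag{16}$$

*Test statistics.* For real $y$, let $\chi_y(t)=e^{\mathrm iyt-\sigma^2t^2/2}$ in model (1) and $\chi_y(t)=1+y(e^{\mathrm it}-1)$ in model (2). Thus $Y_i$ has characteristic function $\chi_{\mu(x_i)}$. Recall from Lemma 7 that $a_e=|e|h^{2\beta}\le2$. For a piece $Q'$ of $Q$ and a polynomial $p$, define
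$$T_e(p)=\operatorname{Im}\frac{(\pi/2)\,b_ee^{-\mathrm iU_e}}{\prod_{i\in e}\chi_{p(x_i)}(t_e)},\qquad D_{Q'}(p)=\frac1{\delta A}\sum_{e\in\mathcal F(Q,Q')}\sqrt{a_e}\,T_e(p),$$
where $A=\sum_ea_e\ge2^{H/4}$. We set $T_e(p)=0$ if its denominator vanishes. Let $\nu_{Q'}$ be the empirical measure of the design points in these packets.

Condition on $f$, and suppose that $\|p-\mu\|_Q\le\kappa h^\beta$. For $y$ between $p(x_i)$ and $\mu(x_i)$, and $|t|\le\delta$,
$$\partial_y\log\chi_y(t)=\mathrm it+O(\kappa t^2).$$
In model (1) the error term is zero. In model (2) the derivative equals $(e^{\mathrm it}-1)/\chi_y(t)$, and $|y|\le1+\kappa$.

It follows that $\prod_{i\in e}\chi_{\mu(x_i)}(t_e)/\chi_{p(x_i)}(t_e)=e^{\zeta_e}$, with
$$\zeta_e=\mathrm it_e\sum_{i\in e}(\mu-p)(x_i)+O(\delta^2\kappa^2h^\beta).$$
Since $h^\beta\le\sqrt{a_e}$, we have $|\zeta_e|\lesssim\delta\kappa\sqrt{a_e}$, and so $|\zeta_e|\le1$ for small $c_1$. By (16),
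$$\mathbb ET_e(p)=\operatorname{Im}e^{\zeta_e}=t_e\sum_{i\in e}(\mu-p)(x_i)+O(\delta^2\kappa^2\sqrt{a_e}).$$
As $\sqrt{a_e}\,t_e=\delta h^\beta$, this yields
$$\mathbb ED_{Q'}(p)=h^{-\beta}\int(\mu-p)\,d\nu_{Q'}+O(\delta\kappa^2).$$
For small $c_1$, the last term is at most $1/2$ in absolute value.

In both models $\prod_{i\in e}|\chi_{\mu(x_i)}(t_e)|\ge c$, so that $|T_e(p)|\le C$. The packets in a family are disjoint, so the $T_e(p)$ are independent. By Hoeffding's inequality, the bound
$$\Bigl|D_{Q'}(p)-h^{-\beta}\int(\mu-p)\,d\nu_{Q'}\Bigr|\le1\tag{17}$$
fails with probability at most $2e^{-c\delta^2A}$.

Fix a maximal $h^\beta$-separated set $\mathcal N_Q$ of polynomials for the norm $\|\cdot\|_Q$. At most $C\kappa^C$ of its elements lie within $\kappa h^\beta$ of $\mu$. Let $\Omega_Q$ be the event that $\Lambda_Q\le H$ and that (17) holds for all these elements and all pieces $Q'$. By (15) and a union bound,
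$$\Pr(\Omega_Q^c)\le Ce^{-H^2/C}+CH^C\exp(-c\,2^{H/4}/H^4)\lesssim e^{-H^2/C}.\tag{18}$$

*The estimator.* We attach pilot polynomials $p_Q$ to a finite tree of cubes, starting with $p_Q=0$ at the root $[0,1)^d$. If $H(Q)\le J$, then $Q$ is a leaf. Otherwise we choose $p\in\mathcal N_Q$ such that
$$\|p-p_Q\|_Q\le(K_1+2)Hh^\beta,\qquad\max_{Q'}|D_{Q'}(p)|\le3H,\tag{19}$$
and make it the pilot of all children of $Q$. If there is no such $p$, we pass on $p_Q$.

Call $Q$ *accurate* if $\|p_Q-\mu\|_Q\le s_Q$, where $s_Q=K_1(H(Q)\vee1)h_Q^\beta$. We claim that if $Q$ is an accurate non-leaf and $\Omega_Q$ holds, then its children are accurate.

Since $\Lambda_Q\le H$, some $p^*\in\mathcal N_Q$ has $\|p^*-\mu\|_Q\le2Hh^\beta$. By (17), it satisfies (19). Any $p$ satisfying (19) lies within $\kappa h^\beta$ of $\mu$, so (17) gives $|\int(\mu-p)\,d\nu_{Q'}|\le4Hh^\beta$ for every piece $Q'$. Hence $|\int(p^*-p)\,d\nu_{Q'}|\le6Hh^\beta$, and Lemma 8 gives $\|p-p^*\|_Q\le12Hh^\beta$. Therefore $\|p-\mu\|_Q\le14Hh^\beta$. A child has side $h/2$ and height at least $H-1\ge H/2$, which proves the claim.

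For a point $x$, let $Q_0\supset\dots\supset Q_l$ be the cubes of the tree that contain it. Starting from $p_{Q_l}(x)$, project successively on the intervals
$$[\,p_{Q_i}(x)-s_{Q_i},\ p_{Q_i}(x)+s_{Q_i}\,],\qquad i=l,l-1,\dots,0,$$
and call the result $\hat\mu(x)$. If $Q_0,\dots,Q_i$ are accurate, their intervals contain $\mu(x)$, and hence $|\hat\mu(x)-\mu(x)|\le2s_{Q_i}$. For the largest such $i$, either $H(Q_i)\le J$ or $\Omega_{Q_i}$ fails.

If the root is not accurate, then $\|\mu\|_\infty>s_{Q_0}$ and $|\hat\mu-\mu|\le2\|\mu\|_\infty$. By (15), this event contributes at most $Ce^{-H(Q_0)^2/C}$ to the risk. Using (18), the fact that $J$ is a constant, and then Lemma 7(a), we obtain
$$\mathbb E\|\hat\mu-\mu\|_r^r\lesssim\sum_Qw_Q(1+H(Q))^re^{-H(Q)^2/C}\lesssim V^*(KB).$$
This proves (8) and completes the proof of Theorem 1. ∎

### A.2 Proof of Theorem 2

In this proof the constants depend on $\beta_0,\beta_1$ instead of $\beta$. As before, it suffices to estimate $\mu$. There is a constant $L_1$ such that $\mu\in C^\gamma_{L_1}$ for all $\gamma\in[\beta_0,\beta]$. Also $C^{\gamma'}_{L_1}\subset C^\gamma_{dL_1}$ whenever $\gamma\le\gamma'$. Let $\mathcal D_1=\{Q:nh_Q^{2\beta_0}\ge1\}$. It has at most $Cn^C$ elements and contains every cube that can be served at any smoothness in $[\beta_0,\beta_1]$.

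*The protocol.* A *record* of machine $k$ on $Q\in\mathcal D_1$ consists of the name of $Q$, the count $n_k(Q)$, and the sums of $Y_i$ and of the monomials $x_i^\alpha$, $|\alpha|\le\lfloor\beta_1\rfloor$, over its points in $Q$. The sums are rounded to multiples of $1/n$ and truncated at $\pm Cn^2$, so a record takes $O(\log n)$ bits. No machine records a cube twice. Let $N_Q$ be the total count in the records on $Q$ that are currently on the board, and put
$$\Psi_\gamma=\sum_{Q\in\mathcal D}h_Q^{r\gamma+d}\bigl(1-N_Qh_Q^{2\gamma}\bigr)_+.$$

In a *pass for $\gamma$*, the machines write in turn. Machine $k$ adds the $B_k$ records that decrease $\Psi_\gamma$ the most, padding with blanks if it has fewer useful ones. It can identify these records from the board and its own covariates.

Let $\Gamma\subset[\beta_0,\beta_1]$ be a grid of $O(\log n)$ points that contains $\beta_0$ and has mesh at most $1/\log n$. We make $\lceil C\log n\rceil$ passes for each $\gamma\in\Gamma$. In total, machine $k$ writes $O(B_k\log^3n)$ bits.

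Let $\Psi$ and $\Psi'$ be the values of $\Psi_\gamma$ before and after a pass for $\gamma$. Adding after the pass all missing records of an optimal plan for $V_\gamma(B)$ would bring the value down to at most $V_\gamma(B)$. By convexity of $t\mapsto(1-t)_+$, the gain from a record can only shrink when other records are added. The missing records of machine $k$ therefore gain no more than they would have at its turn, and hence no more than the records it chose. Thus $\Psi'-V_\gamma(B)\le\Psi-\Psi'$, that is,
$$\Psi'-V_\gamma(B)\le\tfrac12\bigl(\Psi-V_\gamma(B)\bigr).$$
Initially $\Psi_\gamma\lesssim1$. The cubes with $nh_Q^{2\gamma}<1$ show that $V_\gamma(B)\gtrsim n^{-r/2}$. At the end of the protocol we therefore have $\Psi_\gamma\le2V_\gamma(B)$ for all $\gamma\in\Gamma$.

*The estimator.* For $N_Q>0$, let $\bar Y_Q$ be the reported average response, and let $\nu_Q$ be the empirical measure of the corresponding design points. Choose a probability measure $\tilde\nu_Q$ on $Q$ whose moments agree with the reported averages to within $1/n$. Such a measure exists, since $\nu_Q$ is one. By Taylor's theorem,
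$$\Bigl|\int\mu\,d(\tilde\nu_Q-\nu_Q)\Bigr|\lesssim h_Q^\gamma+1/n\qquad(\beta_0\le\gamma\le\beta).$$

Call a pair $(\gamma,g)$, with $\gamma\in\Gamma$ and $g\in C^\gamma_{L_1}$, *feasible* if
$$\Bigl|\bar Y_Q-\int g\,d\tilde\nu_Q\Bigr|\le C_2\Bigl(\sqrt{\log n/N_Q}+h_Q^\gamma\Bigr)\qquad\text{whenever }N_Q>0.$$
In the spirit of the Lepski-type rules in [14], let $(\hat\gamma,\hat\mu)$ be a feasible pair with the largest index. If there is none, let $\hat\mu=0$.

Let $\gamma$ be the largest grid point not exceeding $\beta$. The choice of records depends only on the covariates, and the errors $Y_i-\mu(x_i)$ are sub-Gaussian. By a union bound, for large $C_2$ the pair $(\gamma,\mu)$ is feasible except on an event of probability $O(n^{-r/2})$. The loss is bounded, so this event contributes $O(n^{-r/2})\lesssim V_\beta(B)$ to the risk.

Outside this event, $\hat\gamma\ge\gamma$ and $u=\hat\mu-\mu\in C^\gamma_C$. Call $Q$ *covered* if $N_Qh_Q^{2\gamma}\ge1/2$. For a covered cube,
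$$\Bigl|\int u\,d\tilde\nu_Q\Bigr|\lesssim\sqrt{\log n}\;h_Q^\gamma.$$
If all pieces of $Q$ are covered, then Lemma 8, applied to a Taylor polynomial of $u$, gives $\|u\|_Q\lesssim\sqrt{\log n}\,h_Q^\gamma$.

The maximal cubes that have an uncovered piece partition $[0,1)^d$. Each of them satisfies the same bound, with a larger constant: either it is the root, or all pieces of its parent are covered. Hence
$$\|u\|_r^r\lesssim(\log n)^{r/2}\sum_{Q\text{ uncovered}}h_Q^{r\gamma+d}\le2(\log n)^{r/2}\Psi_\gamma\le4(\log n)^{r/2}V_\gamma(B).$$

Finally, $V_\gamma(B)\lesssim V_\beta(B)$. A plan that serves $Q$ at smoothness $\beta$ also serves it at $\gamma\le\beta$. As $\beta-\gamma\le1/\log n$, the two weights of each cube in $\mathcal D_1$ are comparable. So are the two total weights of the cubes outside $\mathcal D_1$, none of which is served. ∎

### A.3 Proof of Theorem 3

Let $h\le1/2$ be the largest dyadic number with $m\bar Bh^{2\beta+2d}\le c_0/8$, where $c_0$ is as in (14). Consider the $N=h^{-d}$ cubes of side $h$, and let $\mathcal C$ be a uniformly random set of $N/2$ of them. Given $\mathcal C$, draw $P_1,\dots,P_m$ independently and uniformly from the other $N/2$ cubes. Machine $k$ receives one independent uniform design point in each cube of $\mathcal C\cup\{P_k\}$, listed in a fixed order of the cubes. Thus $n=m(N/2+1)\lesssim m(m\bar B)^{1/2}$.

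*The value of $V$.* We may assume that $m\ge4$. Let each machine select its point in $P_k$ with probability $1/2$, and otherwise one of its other points uniformly at random. Given $\mathcal C$, the selected points are independent and uniform on $[0,1)^d$.

Let $l^*$ be the largest integer with $2^{l^*(2\beta+d)}\le m/4$. Each machine independently picks a level $l\in\{0,\dots,l^*\}$ with probability $2^{l-l^*-1}$, and lists the cube of side $2^{-l}$ that contains its selected point. With the remaining probability it lists nothing.

The number of machines listing a given cube of level $l\le l^*$ is binomial with mean $m2^{l-l^*-1-ld}\ge2\cdot2^{2\beta l^*}$. By Chernoff's bound, the cube is unserved with probability at most $\exp(-2^{2\beta l^*}/4)$. Hence $\mathbb EV(1,\dots,1)\lesssim2^{-r\beta l^*}\asymp m^{-r\beta/(2\beta+d)}$.

*The lower bound.* Use the prior of Section A.1 with random signs on all $N$ cubes, independent of the design. The observations then have the form (12). Let $M_k$ be the message of machine $k$, and let $Z_{k,P}$ be its noise variable in the cube $P$.

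For fixed values of $\theta$, $W$ and the covariates of machine $k$, let $\iota_k(P)$ be the mutual information between $Z_{k,P}$ and $M_k$. By independence and Lemma 6(i), $\sum_P\iota_k(P)\le\bar B\log2$. Given the same variables, $P_k$ is uniform over the $N/2+1$ cubes seen by machine $k$, by the symmetry of $\mathcal C$. Therefore
$$\mathbb E\,\iota_k(P_k)\le2\bar B\log2/N.$$

Let $\mathcal P$ be the set of cubes outside $\mathcal C$. Let $\mathcal G$ consist of $W$, $\mathcal C$, the design and split, $\theta_{\mathcal C}$ and $\theta_{\mathcal P}+\xi$. Apply Lemma 6(ii) conditionally on all of these except the last, with $\rho_k^2=h^{2\beta}/4$. Given $\theta$, $W$, $\mathcal C$ and the design, the other messages are independent of $(Z_{k,P_k},M_k)$. Hence
$$I(\theta_{\mathcal P};M\mid\mathcal G)\le\frac{h^{2\beta}}3\sum_k\mathbb E\,\iota_k(P_k)\le\frac{m\bar Bh^{2\beta}}N\le\frac{c_0N}8.$$
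Since $|\mathcal P|=N/2$, inequalities (14) and (13) show that the risk is at least $cNh^{r\beta+d}=ch^{r\beta}$. This is of the order $(m\bar B)^{-r\beta/(2\beta+2d)}$. ∎

## B Proofs for the examples

### B.1 Proof of Corollary 4

The function $\nu$ is nondecreasing, so $G(h/2)\le G(h)/2$. Also $G(1)\ge1$.

A served cube of side $h$ contains at least $h^{-2\beta}$ points. It appears on at least one list, and on at least $h^{-2\beta}/\nu(h)$ lists. The fraction of served cubes of side $h$ is therefore at most $G(h)$. At $h=h_*/4$ this is below $1/2$, whence $V(B)\gtrsim h_*^{r\beta}$.

For the upper bound, let $h\ge h_*$ be dyadic. Each machine meets $n/(m\nu(h))$ cubes of side $h$, and each such cube meets $nh^d/\nu(h)\ge1$ machines. On the cubes of side $h$ met by machine $k$, put
$$z_k(Q)=1\wedge\bigl(\bar B(h_*/h)^dm\nu(h)/n\bigr).$$
Summed over all $h\ge h_*$, this uses a budget of at most $2\bar B$. Moreover,
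$$\sum_kz_k(Q)a_k(Q)=\min\Bigl\{\frac{nh^d}{\nu(h)},\ m\bar Bh_*^d\Bigr\}\cdot\min\{1,\ \nu(h)h^{2\beta}\}\ge1,$$
because each of the four products is at least 1. Thus $V^*(2B)\lesssim h_*^{r\beta}$, and (6) concludes the proof. ∎

### B.2 Proof of Corollary 5

As in Section B.1, the fraction of served cubes of side $h$ is at most $\min\{nh^{2\beta+d},\,h^d\sum_kB_k\}$. Choosing $h$ so that this is at most $1/2$ gives the bound in (i). The first row of the table in Section 3.1 attains it.

For (ii), Theorem 1 provides a plan whose unserved cubes have total weight at most $CAh_n^{r\beta}$, where we may take $C\ge1$. Let $h$ be the smallest dyadic number with $\eta h^{r\beta}/2\ge CAh_n^{r\beta}$. Then at most a fraction $\eta/2$ of the cubes of side $h$ is unserved.

At most a fraction $\eta/2$ of these cubes appears on more than $T=2A(h/h_n)^d/\eta$ lists. In every other cube, some machine holds at least $h^{-2\beta}/T\asymp nh^d$ points. ∎

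## C Technical lemmas

**Lemma 6.** *Let $\theta$ be a random vector with an arbitrary law. Let $\xi,Z_1,\dots,Z_m$ be standard normal vectors, independent of each other and of $\theta$. Suppose that machine $k$ observes $X_k=A_k\theta+Z_k$ for a fixed matrix $A_k$. Let $M$ be the transcript of a protocol with private randomness only, and $\ell_k(M)$ the number of bits written by machine $k$. Then:*

*(i) $I(Z_k;M\mid\theta)\le\log2\;\mathbb E\ell_k(M)$ for every $k$.*

*(ii) If $\|A_k\|\le\rho_k<1$ for all $k$ in a set $\mathcal K$, where $\|\cdot\|$ is the operator norm, then*
$$I(\theta;M\mid\theta+\xi)\le\log2\sum_{k\notin\mathcal K}\mathbb E\ell_k(M)+\sum_{k\in\mathcal K}\frac{\rho_k^2}{1-\rho_k^2}\,I(Z_k;M\mid\theta).$$

*Proof.* Let $g_k(\tau,x)\in[0,1]$ be the probability that machine $k$, with input $x$, writes the bits attributed to it in the transcript $\tau$ when the other machines write theirs. Then $\Pr(M=\tau\mid X_1,\dots,X_m)=\prod_kg_k(\tau,X_k)$.

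Put $q_k(\tau,\theta)=\mathbb E[g_k(\tau,X_k)\mid\theta]$, so that $\Pr(M=\tau\mid\theta)=\prod_kq_k(\tau,\theta)$. Given $\theta$ and $M=\tau$, the vector $Z_k$ has density
$$F(z)=g_k(\tau,A_k\theta+z)/q_k(\tau,\theta)\le1/q_k(\tau,\theta)$$
relative to the standard normal law $\mathsf N$. The information $I(Z_k;M\mid\theta)$ is the expectation of $\int F\log F\,d\mathsf N$.

For (i), replace the bits of machine $k$ by fair coin tosses. This shows that $\sum_\tau2^{-\ell_k(\tau)}\prod_{l\ne k}q_l(\tau,\theta)\le1$. Hence $\mathbb E[2^{-\ell_k(M)}/q_k(M,\theta)]\le1$, and Jensen's inequality gives
$$I(Z_k;M\mid\theta)\le\mathbb E\log(1/q_k(M,\theta))\le\log2\;\mathbb E\ell_k(M).$$

For (ii), consider a reference protocol indexed by a vector $v$. The machines outside $\mathcal K$ toss fair coins. Machine $k\in\mathcal K$ follows the original protocol with input $A_kv+N_k$, where the $N_k\sim\mathcal N(0,I-A_kA_k^\top)$ are independent. With $\tilde q_k(\tau,v)=\mathbb Eg_k(\tau,A_kv+N_k)$, the numbers
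$$\prod_{k\notin\mathcal K}2^{-\ell_k(\tau)}\prod_{k\in\mathcal K}\tilde q_k(\tau,v)$$
sum over $\tau$ to at most 1. Use them, with $v=\theta+\xi$, as the reference law in the variational upper bound for the conditional mutual information. Since $q_k\le1$, this gives
$$I(\theta;M\mid\theta+\xi)\le\log2\sum_{k\notin\mathcal K}\mathbb E\ell_k(M)+\sum_{k\in\mathcal K}\mathbb E\log\frac{q_k(M,\theta)}{\tilde q_k(M,\theta+\xi)}.$$

Fix $k\in\mathcal K$, $\theta$ and $M=\tau$, and write $\rho=\rho_k$. The term vanishes if $\rho=0$, so assume that $\rho>0$. The vector $\xi$ is still standard normal, and $\tilde q_k/q_k=\mathbb E[F(A_k\xi+N_k)\mid\xi]$.

Let $Z'=A_k\xi/\rho+N'$, with $N'\sim\mathcal N(0,I-A_kA_k^\top/\rho^2)$ independent of $\xi$. Then $Z'$ is standard normal and $\tilde q_k/q_k=\mathbb E[T_\rho F(Z')\mid\xi]$, where $T_\rho$ is as in Lemma 10. Apply Jensen's inequality, then Lemma 10, and then Jensen's inequality under $F\,d\mathsf N$:
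$$\mathbb E_\xi\log\frac{\tilde q_k}{q_k}\ge\int\log T_\rho F\,d\mathsf N\ge\frac1{1-\rho^2}\log\int F^{1-\rho^2}d\mathsf N\ge-\frac{\rho^2}{1-\rho^2}\int F\log F\,d\mathsf N.$$
Averaging over $(\theta,M)$ proves (ii). ∎

**Lemma 7.** *For every integer $K\ge1$ there are an integer $1\le J\le C(1+\log K)$ and a height function $H:\mathcal D\to\{0,1,2,\dots\}$, vanishing outside $\mathcal D_0$, with the following properties.*

*(a) Every child of $Q$ has height at least $H(Q)-1$, and for every $t\ge0$,*
$$\sum_{Q:H(Q)=t}w_Q\le2\cdot2^{t(r\beta+d)}\,V^*(KB).$$

*(b) For every $Q$ with $H(Q)>J$ and every piece $Q'$ of $Q$, there is a family $\mathcal F(Q,Q')$ of disjoint nonempty index sets, called packets. Each packet $e$ is contained in a single $S_k$ and has its design points in $Q'$. With $a_e=|e|h_Q^{2\beta}$,*
$$a_e\le2,\qquad\sum_{e\in\mathcal F(Q,Q')}a_e\ge2^{H(Q)/4}.$$
*Counted over all families, machine $k$ owns at most $B_k$ packets.*

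*In particular, $V(B)\le CK^CV^*(KB)$.*

*Proof.* Let $z$ attain $V^*(KB)$. Call $Q$ *bad* if $\sum_kz_k(Q)a_k(Q)<1/2$. The bad cubes have total weight at most $2V^*(KB)$, and include all cubes outside $\mathcal D_0$.

Let $H(Q)$ be the least $t\ge0$ such that $Q$ contains a bad cube of side $2^{-t}h_Q$. The bound for children is immediate. Distinct cubes of height $t$ are $t$-th ancestors of distinct bad cubes, which proves (a).

With $J_0$ as in Lemma 8, choose the least $J\ge J_0\vee1$ such that
$$K\sum_{j\ge J}2^{-j/2}\le1,\qquad2^{j/2-J_0-1}-2\ge2^{(j+1)/4}\quad\text{for all }j\ge J.$$
Let $H(Q)=j+1>J$, and let $Q'$ be a piece of $Q$. The $2^{(j-J_0)d}$ cubes $Q''\subset Q'$ of side $2^{-j}h_Q$ are not bad.

For each such $Q''$ and each $k$ with $n_k(Q'')>0$, form a candidate packet $e$ from $n_k(Q'')\wedge\lceil h_Q^{-2\beta}\rceil$ of the points of machine $k$ in $Q''$. Give it the weight $y_e=2^{-j/2}z_k(Q'')$. The candidates for $(Q,Q')$ are disjoint and satisfy $a_k(Q'')\le a_e\le2$. Hence
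$$\sum_ea_ey_e\ge2^{-j/2}\,2^{(j-J_0)d}/2\ge2^{j/2-J_0-1}.$$
Each cube $Q''$ has at most one ancestor of each generation $j$. The candidates of machine $k$ therefore have total weight at most $KB_k\sum_{j\ge J}2^{-j/2}\le B_k$.

We now round $y$. Order the candidates for each pair $(Q,Q')$ by decreasing $a_e$. Consider the following constraints on a vector $y'$ with entries in $[0,1]$:

- the sum of $y'$ over the candidates of machine $k$ is at most $B_k$;
- the sum of $y'$ over each initial segment $I$ of each ordering is at least $\lfloor\sum_{e\in I}y_e\rfloor$.

The vector $y$ satisfies these constraints. Their index sets form two laminar families, so by Lemma 11 there is a solution $y'$ with entries in $\{0,1\}$. Summation by parts gives, for each pair $(Q,Q')$,
$$\sum_ea_ey'_e\ge\sum_ea_ey_e-\max_ea_e\ge2^{(j+1)/4}.$$
Keeping the candidates with $y'_e=1$ proves (b).

Finally, let $\mathcal A_k$ list the cubes $Q$ for which machine $k$ owns a packet. This plan serves all cubes with $H(Q)>J$, so (a) gives $V(B)\lesssim2^{J(r\beta+d)}V^*(KB)$. ∎

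**Lemma 8.** *There is an integer $J_0$, depending only on $d$ and a bound on the degree, with the following property. Call the dyadic subcubes of $Q$ of side $2^{-J_0}h_Q$ the pieces of $Q$. For every polynomial $p$ of at most the given degree, and all probability measures $\nu_{Q'}$ on the pieces,*
$$\|p\|_Q\le2\max_{Q'}\Bigl|\int p\,d\nu_{Q'}\Bigr|.$$

*Proof.* By scaling and the equivalence of norms in finite dimension, $\|\nabla p\|_Q\le C\|p\|_Q/h_Q$. For large $J_0$, the oscillation of $p$ on any piece is thus at most $\|p\|_Q/2$. Now consider a piece whose closure contains a maximizer of $|p|$. ∎

**Lemma 9.** *Let $f\sim\Pi$. Then (15) holds with $\mu=f$. Moreover, if the constant $c$ in the definition of $\varphi_P$ is small enough, then for every finite family $\mathcal U$ of disjoint dyadic cubes, $f$ is distributed as $f'+\sum_{P\in\mathcal U}\theta_P\varphi_P$. Here the $\theta_P$ are independent standard normal variables and $f'$ is an independent GP.*

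*Proof.* Fix $Q$, and write $h=h_Q$ and $q=\lfloor\beta\rfloor+1>\beta$. Decompose $f=f_1+f_2$ according to the frequencies $\|\omega\|\le1/h$ and $\|\omega\|>1/h$. On $[0,1]^d$, consider the processes
$$t\mapsto h^{q-\beta}\partial^\alpha f_1(x_Q+ht)\quad(|\alpha|=q),\qquad t\mapsto h^{-\beta}f_2(x_Q+ht).$$
Integrating the spectral density shows that their variances are bounded, and that their increments have variance at most $C\|s-t\|^{\beta\wedge1}$, uniformly in $Q$. By Dudley's entropy bound and Gaussian concentration, their suprema have uniformly sub-Gaussian tails. A Taylor expansion of $f_1$ to degree $q-1$ gives the bound for $\Lambda_Q$. The same argument applied to $f$ itself gives the bound for $\|f\|_\infty$.

The reproducing kernel Hilbert space of $f$ on $\mathbb R^d$ is the Sobolev space $H^s(\mathbb R^d)$, with $s=\beta+d/2$. As the bumps have disjoint supports, for every fixed integer $l\ge0$,
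$$\Bigl\|\sum_P\theta_P\varphi_P\Bigr\|_{H^l}^2\le C_l\,c^2\sum_P\theta_P^2\,h_P^{2(s-l)}.$$
Interpolating between $l=0$ and an integer $l>s$ gives $\|\sum_P\theta_P\varphi_P\|^2_{H^s}\le Cc^2\sum_P\theta_P^2$. For small $c$, the map $\theta\mapsto\sum_P\theta_P\varphi_P$ is therefore a contraction from $\ell^2$ into the reproducing kernel Hilbert space. Consequently the Matérn covariance minus $\sum_P\varphi_P(x)\varphi_P(x')$ is positive semidefinite, and we take it as the covariance of $f'$. ∎

## D Auxiliary lemmas

**Lemma 10** (Borell's reverse hypercontractivity [4]). *Let $\mathsf N$ be the standard normal law on a Euclidean space, and let $0<\rho<1$. Put $T_\rho F(x)=\int F(\rho x+\sqrt{1-\rho^2}\,z)\,d\mathsf N(z)$. Then, for every bounded measurable $F\ge0$,*
$$\int\log T_\rho F\,d\mathsf N\ \ge\ \frac1{1-\rho^2}\log\int F^{1-\rho^2}\,d\mathsf N.$$

This is the case $q=0$, $p=1-\rho^2$ of the inequality $\|T_\rho F\|_q\ge\|F\|_p$, valid for $q<p<1$ and $\rho^2\le(1-p)/(1-q)$.

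**Lemma 11** ([15], Chapter 41). *Call a family of sets laminar if any two of its members are disjoint or nested. The incidence matrix of the union of two laminar families on a finite set is totally unimodular. In particular, a system of integer upper or lower bounds on the sums over these sets has a $\{0,1\}$-valued solution whenever it has a $[0,1]$-valued one.*
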